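\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\varLambda}
\newcommand{\Si}{\varSigma}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Common hypercyclic functions by coin tossing]{Common hypercyclic functions for translation operators by coin tossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\la_n)$ be a sequence of non-zero complex numbers tending to infinity. Suppose that for each $M>0$ it has a subsequence $(\mu_n)$ with $|\mu_{n+1}|-|\mu_n|>M$ and $\sum 1/|\mu_n|=+\infty$. Tsirivas proved that a generic entire function $f$ has the following property: for all $a\neq0$, the translates $f(z+\la_na)$ are dense in the space of entire functions. We give a short proof, in which his two dimensional partition is replaced by a random subset of a lattice and one union bound. A variant of the argument characterizes the sequences for which such a function exists.
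\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\N=\{1,2,\ldots\}$ and $D(w,r)$ is the \emph{closed} disk with center $w$ and radius $r$. The space $H(\C)$ of entire functions carries the topology given by the norms $\|f\|_r:=\sup_{|z|\le r}|f(z)|$, $r>0$. For $b\in\C$ we put $T_bf(z):=f(z+b)$. A function $f$ is \emph{hypercyclic} for a sequence of operators $(S_n)$ if $\{S_nf:n\in\N\}$ is dense, and $HC(\{S_n\})$ is the set of such functions. For a sequence $\La=(\la_n)$ of complex numbers we write
\[
HC(\La):=\bigcap_{a\in\C\setminus\{0\}}HC(\{T_{\la_na}\}).
\]

Birkhoff \cite{Bi} found an entire function whose integer translates are dense. Costakis and Sambarino \cite{CS} proved that $HC(\La)$ is residual when $\la_n=n$. Costakis \cite{Co} then considered the following condition $(\Si)$: for each $M>0$, some subsequence $(\mu_n)$ of $\La$ satisfies
\smallskip

(i) $|\mu_{n+1}|-|\mu_n|>M$ for all $n\in\N$, and
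\smallskip

(ii) $\sum_{n=1}^{+\infty}1/|\mu_n|=+\infty$.
\smallskip

\noindent
Under $(\Si)$ he obtained common hypercyclic functions for the parameters with $|a|=1$, and he asked about the full range $a\ne0$. Tsirivas answered this question.

\begin{thm}[Tsirivas \cite{Ts1}]\label{main}
If a sequence $\La$ of non-zero complex numbers tends to infinity and satisfies $(\Si)$, then $HC(\La)$ is a dense $G_\de$ subset of $H(\C)$.
\end{thm}

Our purpose is to give a short proof of Theorem \ref{main}. The theorems of Baire and Runge reduce it to a geometric problem: find a well separated finite set that comes close to the sequence $(\la_na)$ for every $a$ in a given annulus. This reduction is standard; see \cite{CS}, \cite{Ts1} and, for a general form, \cite[Section 2.1]{Ba}. The difficulty is to produce the set. In \cite{Ts1} it comes from a partition of a sector, built by nested stopping rules. Tsirivas \cite{Ts2} used a different partition for another class of sequences, which includes those with $|\la_{n+1}/\la_n|\to1$. Bayart \cite{Ba} treated operator groups indexed by $\mathbb R^d$ and increasing positive sequences $(\la_n)$, by means of an iterated splitting of the sequence.

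We choose the set at random. Toss a coin at each point of a fine lattice, and keep the heads that have no other head nearby. The resulting set is separated by definition. For a fixed $a$, it misses all of $\mu_1a,\ldots,\mu_Na$ with probability exponentially small in $N$. Only $O(|\mu_N|^2)$ values of $a$ have to be tested, and (ii) prevents $|\mu_N|$ from growing exponentially.

Both probabilistic ingredients come from elsewhere. Keeping the isolated points of a random set is the hard-core construction of Mat\'ern \cite{Ma}. Hitting all copies of a sequence with a random set, through a union bound over finitely many parameters, is the method of Kolountzakis \cite{Ko} for the Erd\H{o}s similarity problem. Kolountzakis and Papageorgiou \cite{KP} applied it to unbounded sequences of subexponential growth, with the hitting set required to have small measure rather than to be separated. To our knowledge, these ideas have not been used for the present problem.

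Some restriction on $\La$ is necessary. The set $HC(\La)$ is empty if $\liminf|\la_{n+1}/\la_n|>2$ \cite{CTV}, and for increasing positive sequences the constant $2$ can be lowered to $1$ \cite{Ba}. The problem of finding the exact restriction is raised in \cite{Ts1}, and our method also solves it. Call a set \emph{$\eta$-separated} if its distinct points are more than $\eta$ apart. Let $n_\La(t)$ be the largest size of a $1$-separated set of terms of $\La$ in the annulus $t\le|z|\le2t$.

\begin{thm}\label{char}
Let $\La$ be a sequence of non-zero complex numbers tending to infinity. If $n_\La$ is unbounded on $[1,+\infty)$, then $HC(\La)$ is a dense $G_\de$ subset of $H(\C)$. Otherwise $HC(\La)$ is empty.
\end{thm}

Sections \ref{s2}--\ref{s4} contain the whole proof of Theorem \ref{main}. Section \ref{s5}, which is not needed for that proof, deals with other conditions on $\La$ and with Theorem \ref{char}.

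\section{A reduction of Theorem \ref{main}}\label{s2}

For $k\in\N$ and a non-empty open set $V\subset H(\C)$, put
\begin{align*}
K_k&:=\{a\in\C:1/k\le|a|\le k\},\\
E(k,V)&:=\{f\in H(\C):\forall a\in K_k\ \exists n\in\N,\ T_{\la_na}f\in V\}.
\end{align*}
If $(V_j)$ is a countable base of non-empty open sets of $H(\C)$, then $HC(\La)=\bigcap_{k,j}E(k,V_j)$. By Baire's theorem it is enough to prove the next two lemmas.

\begin{lem}\label{open}
Each set $E(k,V)$ is open.
\end{lem}

\begin{lem}\label{dense}
If $\La$ satisfies $(\Si)$, each set $E(k,V)$ is dense.
\end{lem}

\begin{proof}[Proof of Lemma \ref{open}]
The map $(f,b)\mapsto T_bf$ is continuous, so the set $\bigcup_n\{(f,a):T_{\la_na}f\in V\}$ is open in $H(\C)\times\C$. If it contains $\{f\}\times K_k$, then by compactness it contains $U\times K_k$ for some neighborhood $U$ of $f$.
\end{proof}

\section{Construction of the disks}\label{s3}

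\begin{lem}\label{disks}
Suppose that $\La$ satisfies $(\Si)$. Let $k\in\N$, $R>0$ and $0<\de\le1$. There is a finite set $Z\subset\C$ such that
\begin{itemize}
\item[(a)] the disks $D(0,R)$ and $D(w,R)$, $w\in Z$, are pairwise disjoint;
\item[(b)] for each $a\in K_k$ there are $n\in\N$ and $w\in Z$ with $|\la_na-w|\le2\de$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1. The random set.}
Mark each point of the lattice $\Gamma:=\de(\Z+i\Z)$ with probability $1/2$, independently. Call $w\in\Gamma$ \emph{isolated} if $w$ is marked and no other point of $\Gamma\cap D(w,2R)$ is marked. This event has a probability $p>0$ that depends only on $R$ and $\de$. For lattice points more than $4R$ apart from one another, these events involve disjoint sets of coins and are therefore independent.

\smallskip
\emph{Step 2. One parameter.}
Take $(\mu_n)$ from $(\Si)$ with $M:=k(4R+2)$. After deleting its first term, we also have $|\mu_n|>M$ for all $n$. For $b\in K_k$, fix points $w_n(b)\in\Gamma$ with $|w_n(b)-\mu_nb|\le\de$. Since $|b|\ge1/k$ and $\de\le1$,
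\begin{equation}\label{far}
|w_n(b)|>2R,\qquad |w_n(b)-w_l(b)|>4R\quad(n\ne l).
\end{equation}
Let $F_N(b)$ be the event that none of $w_1(b),\ldots,w_N(b)$ is isolated. By Step 1, it has probability $(1-p)^N$.

\smallskip
\emph{Step 3. All parameters.}
Put $\eta:=\de/|\mu_N|\le1$, and let $A_N$ be a maximal $\eta$-separated subset of $K_k$. The disks $D(b,\eta/2)$, $b\in A_N$, are disjoint and lie in $D(0,2k)$, so $A_N$ has at most $(4k/\eta)^2$ points. Hence the probability that $F_N(b)$ occurs for some $b\in A_N$ is at most
\begin{equation}\label{union}
(4k/\de)^2\,|\mu_N|^2\,(1-p)^N .
\end{equation}
This is less than $1$ for some $N$. Otherwise $1/|\mu_N|\le(4k/\de)(1-p)^{N/2}$ for all $N$, contradicting (ii).

Fix such an $N$, and a marking for which no $F_N(b)$ with $b\in A_N$ occurs. Let $Z$ consist of the isolated points among the $w_n(b)$ with $n\le N$ and $b\in A_N$. Distinct isolated points are more than $2R$ apart, which together with \eqref{far} gives (a). Given $a\in K_k$, maximality provides $b\in A_N$ with $|a-b|\le\eta$. Some $w_n(b)$ with $n\le N$ belongs to $Z$, and
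\[
|\mu_na-w_n(b)|\le|\mu_n|\,\eta+\de\le2\de .
\]
This gives (b).
\end{proof}

\section{Proof of Lemma \ref{dense}}\label{s4}

We use Runge's theorem in the following form \cite[Theorem 13.7]{Ru}: a function holomorphic near a compact set with connected complement is a uniform limit of polynomials on that set. It applies to every finite union of disjoint closed disks.

Let $U\subset H(\C)$ be open and non-empty. Pick $g\in U$, $h\in V$ and $r,\e>0$ with
\[
\{f:\|f-g\|_r<\e\}\subset U,\qquad\{f:\|f-h\|_r<2\e\}\subset V.
\]
Choose $0<\de\le1$ so that $\|T_uh-h\|_r<\e$ whenever $|u|\le2\de$. Let $Z$ be given by Lemma \ref{disks} with $R:=r+2$. By (a) and Runge's theorem, there is a polynomial $f$ such that
\[
\|f-g\|_R<\e\qquad\text{and}\qquad\|T_wf-h\|_R<\e\quad(w\in Z).
\]
In particular $f\in U$. For $a\in K_k$, use (b) to write $\la_na=w+u$ with $w\in Z$ and $|u|\le2\de$. Then
\[
\|T_{\la_na}f-h\|_r\le\|T_wf-h\|_R+\|T_uh-h\|_r<2\e,
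\]
so $T_{\la_na}f\in V$. Thus $f\in U\cap E(k,V)$. This proves Lemma \ref{dense}, and with it Theorem \ref{main}. \qed

\section{Other conditions on the sequence $\La$}\label{s5}

In this section $\La$ is a sequence of non-zero complex numbers tending to infinity. By Sections \ref{s2} and \ref{s4}, $HC(\La)$ is a dense $G_\de$ set whenever the conclusion of Lemma \ref{disks} holds for all $k,R,\de$.

\subsection{Condition $(\Si')$}

The theorem of \cite{Ts2} gives the conclusion of Theorem \ref{main} under the following condition $(\Si')$: for each $\rho>1$, some subsequence $(\nu_n)$ of $\La$ has $\limsup|\nu_{n+1}/\nu_n|<\rho$. Neither of $(\Si)$ and $(\Si')$ implies the other, and \cite{Ts1} asks for a single construction that handles both. The one in Section \ref{s3} does so, because (ii) served only to make \eqref{union} less than $1$.

Indeed, assume $(\Si')$ and choose $\rho>1$ with $\rho^4(1-p)<1$. Deleting finitely many terms, we may suppose that $|\nu_{n+1}|<\rho|\nu_n|$ for all $n$ and that $(\rho-1)|\nu_1|>M$. Put $\mu_1:=\nu_1$, and let $\mu_{n+1}$ be the first term of $(\nu_l)$ of modulus at least $\rho|\mu_n|$. Then $\rho|\mu_n|\le|\mu_{n+1}|<\rho^2|\mu_n|$. Hence (i) holds and \eqref{union} tends to $0$.

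\subsection{Proof of Theorem \ref{char}: existence}

We replace the union bound by the Lov\'asz local lemma \cite{EL}, in the form of \cite[Corollary 5.1.2]{AS}. Suppose that each of finitely many events has probability at most $P$ and is mutually independent of all but at most $d$ of the others. If $eP(d+1)\le1$, then with positive probability none of them occurs. Its use below is in the spirit of the application to multicolored translates in \cite{EL}. We also use the fact, seen by comparing areas, that an $\eta$-separated set has at most $(2\rho/\eta+1)^2$ points in a disk of radius $\rho$.

Assume that $n_\La$ is unbounded, and keep the notation $\Gamma,p,M$ of Section \ref{s3}. Put $C:=((16R+8)/\de+1)^2$, and choose $N$ with
\begin{equation}\label{lll}
e(1-p)^N(CN^2+1)\le1.
\end{equation}
The function $n_\La$ is bounded on bounded intervals. Also, a maximal $M$-separated subset of a $1$-separated set of size $L$ has at least $L/(2M+1)^2$ points. So there are $t>M$ and terms $\mu_1,\ldots,\mu_N$ of $\La$ with $t\le|\mu_n|\le2t$ and $|\mu_n-\mu_l|>M$ for $n\neq l$. Step 2 applies to these terms, and each event $F_N(b)$ has probability $(1-p)^N$.

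Let $A$ be a maximal $\eta$-separated subset of $K_k$, where now $\eta:=\de/(2t)$. The event $F_N(b)$ involves only the coins in $\bigcup_nD(\mu_nb,2R+1)$. If $F_N(b)$ and $F_N(b')$ share a coin, then
\[
b'\in D\big(\mu_nb/\mu_l,\,(4R+2)/t\big)\quad\text{for some }n,l\le N.
\]
Each of these $N^2$ disks contains at most $C$ points of $A$. By \eqref{lll} and the local lemma, there is a marking for which no $F_N(b)$ with $b\in A$ occurs. Since $|\mu_n|\eta\le\de$, the last paragraph of Step 3 gives a set $Z$ satisfying (a) and (b). \qed

\subsection{Proof of Theorem \ref{char}: non-existence}

We use nested squares, as in the games of Schmidt \cite{Sc}; the earlier non-existence results are in \cite{CTV} and \cite{Ba}. Assume that $n_\La(t)\le N$ for all $t\ge1$. Choose $s\in\N$ so that $B:=2^s$ satisfies $B^2>100sN$. For $j\in\N$, let $\La_j$ be the set of terms with $B^j\le|\la|\le B^{j+1}$, and let $C_j$ be a maximal $1$-separated subset of $\La_j$. Then $C_j$ has at most $sN$ points, and each point of $\La_j$ is within distance $1$ of $C_j$.

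Let $f\in H(\C)$. Put $R:=2B^2+6$ and
\[
V:=\Big\{h\in H(\C):\sup_{|z|\le R}|h(z)-z|<1\Big\},\qquad W:=\{w\in\C:T_wf\in V\}.
\]
If $w,w'\in W$ and $|w-w'|\le R$, then $|f(w')|<1$ and $|f(w')-(w'-w)|<1$. Therefore
\begin{equation}\label{gap}
w,w'\in W,\quad|w-w'|\le R\quad\Longrightarrow\quad|w-w'|<2.
\end{equation}

We construct closed squares $Q_1\supset Q_2\supset\cdots$, with $Q_j$ of side $B^{1-j}$, such that $\la a\notin W$ for all $\la\in\La_j$ and $a\in Q_{j+1}$. Start with $Q_1:=[1,2]+i[1,2]$, on which $|a|<3$. Given $Q_j$ and $\nu\in C_j$, let
\[
X_\nu:=\{a\in Q_j:\la a\in W\text{ for some }\la\in\La_j\cap D(\nu,1)\}.
\]
Take $a,a'\in X_\nu$, with corresponding terms $\la,\la'$. The numbers $|\la a-\la'a'|$ and $|\nu||a-a'|$ differ by at most $6$, and the second is at most $2B^2$. So the first is at most $R$, hence less than $2$ by \eqref{gap}. It follows that $|a-a'|<8/|\nu|\le8B^{-j}$.

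Now divide $Q_j$ into $B^2$ closed squares of side $B^{-j}$. Each $X_\nu$ meets at most $100$ of them. Since $100sN<B^2$, one of them meets no $X_\nu$, and we take it as $Q_{j+1}$.

The common point $a\ne0$ of the squares satisfies $T_{\la_na}f\notin V$ whenever $|\la_n|\ge B$. Thus only finitely many of the functions $T_{\la_na}f$ lie in the non-empty open set $V$. As $H(\C)$ has no isolated points, $f\notin HC(\{T_{\la_na}\})$. \qed

\subsection{An example}

Let $\La$ list the numbers $2^{2^j}+l$, $1\le l\le j$, in increasing order. Then $\sum1/\la_n<+\infty$, and every subsequence has unbounded consecutive ratios, so both $(\Si)$ and $(\Si')$ fail. But $n_\La(2^{2^j})\ge j/2$, so $HC(\La)$ is a dense $G_\de$ set by Theorem \ref{char}.

\end{document}
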